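\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\rdiv}{\mathcal{R}}
\newcommand{\bnd}{\partial}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\chains}{\mathcal{Q}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\polylog}{polylog}

\title{Simpler and Faster Fully Dynamic Strongly Connected Components\\ in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

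\begin{abstract}
We study how to keep track of the strongly connected components (SCCs) of a planar digraph whose edges are inserted and deleted. Karczmarz and Smulewicz gave a deterministic data structure with $\Ot(n^{6/7})$ worst-case update time that maintains the number of SCCs and the size of the largest one. In $O(\log^2 n)$ time it also finds the size of the SCC of any vertex and starts listing that SCC with constant delay.

We give a short new proof of their theorem, which also lowers the update time to $\Ot(n^{2/3})$. The proof combines Thorup's directed path separators with orthogonal range searching. Apart from textbook graph algorithms, its only black boxes are ordinary $r$-divisions and range trees.
\end{abstract}

\section{Introduction}

A strongly connected component (SCC) of a digraph $G=(V,E)$ is a maximal set of vertices that can all reach one another. The SCCs of a static graph can be found in linear time~\cite{Tar72}. The dynamic problem asks how much of this work can be saved when $G$ changes one edge at a time.

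One update may break a single SCC into $n=|V|$ of them, so a data structure with sublinear update time has to represent the SCCs implicitly. The weakest useful representation only tells whether two given vertices are strongly connected. This paper is about a stronger kind, which also knows how many SCCs there are, how large they are, and which vertices they contain.

\subsection{Previous work}

In general digraphs, almost-linear total update time is achievable if edges are only deleted~\cite{BPW19} or only inserted~\cite{CKL24}. With both kinds of updates, the SCCs can be maintained in $O(n^{1.529})$ time per update~\cite{KS23}. Under SETH, update time $O(n^{1-\epsilon})$ is impossible even for sparse graphs, and even for deciding whether there are more than two SCCs~\cite{AW14}.

\paragraph{Planar graphs.}
Pairwise queries reduce to reachability, for which Subramanian~\cite{Sub93} obtained $\Ot(n^{2/3})$ time per operation in planar digraphs. This drops to $\Ot(\sqrt n)$ if the updates respect a fixed embedding~\cite{DS07}. Without that restriction, the exponent $2/3$ was beaten only recently, by the randomized and amortized $O(n^{0.664})$ bound of Karczmarz and W{\l}odarczyk~\cite{KW26}. Charalampopoulos and Karczmarz~\cite{CK22} used planar Voronoi diagrams to return an identifier of the SCC of a vertex in $O(\log^2 n)$ time, with $\Ot(n^{4/5})$ update time.

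To our knowledge, the only earlier sublinear data structure of the stronger kind is that of Karczmarz and Smulewicz~\cite{KS24}, with $\Ot(n^{6/7})$ worst-case update time. They maintain an $r$-division with few holes and reduce the problem to \emph{path net} queries, which ask for the vertices of a piece that lie on paths between given boundary vertices. They answer these after $\Ot(r^3)$ preprocessing per piece. Their solution cuts the piece along non-crossing unique shortest paths, tabulates answers for tuples of up to five boundary vertices, uses a dynamic structure for reachability on one face, and reduces many holes to one. To locate the SCC of a query vertex, they also run the data structure of~\cite{CK22}.

\subsection{Our results}

We prove the main theorem of~\cite{KS24}, with a smaller exponent, using none of this machinery.

\begin{restatable}{theorem}{mainthm}\label{t:main}
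There is a deterministic data structure that maintains an $n$-vertex planar digraph $G$, under edge insertions and deletions that keep it planar, in $\Ot(n^{2/3})$ worst-case time per update.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item After each update, it knows the number of SCCs of $G$ and the size of the largest one.
\item Given a vertex $v$, in $O(\log^2 n)$ time it returns the size of the SCC containing $v$ and an iterator that lists this SCC in $O(1)$ worst-case time per vertex.
\end{itemize}
Initialization takes $\Ot(n)$ time.
\end{restatable}

As in~\cite{KS24}, insertions need not respect any embedding. The polylogarithmic factor in the update time is large, because we use range trees of dimension up to $60$. We have not tried to reduce it.

The main observation is that path nets are orthogonal ranges. A planar digraph can be split recursively into clusters, each separated from the rest by $O(1)$ directed paths. Whether a vertex of a cluster is reachable from a set $A$ outside the cluster depends only on the last vertex of each of these paths that reaches it. So every vertex becomes a point in constant dimension, and the path net of $A$ becomes a union of $\Ot(|A|)$ boxes. The positions of the vertices of $A$ in the embedding play no role.

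Several ingredients are borrowed, and we reprove them in the form we need. The layering, the separating paths, the device of keeping their number constant, and the labels are due to Thorup~\cite{Tho04}. That they yield sparse reachability certificates is known; see~\cite{KW26}. The use of certificates over an $r$-division comes from~\cite{Sub93}, and identifying an SCC by topological ranks comes from~\cite{CK22}. Path nets, and the way they give the number and sizes of the SCCs, come from~\cite{KS24}. Range searching over separators goes back to Cabello and Knauer~\cite{CK09}. An, Kadria, Mulzer, and Roditty~\cite{AKMR26} recently combined it with path separators to approximate the diameter of a static planar digraph. Our contribution is the reduction of path net queries to range queries, and the shorter proof that results.

\paragraph{Related problems.}
Theorem~\ref{t:main} tells in particular whether $G$ is strongly connected, and matches the bound obtained in~\cite{KS24} for that special case. The same data structure also solves dynamic \#SSR, that is, counts the vertices reachable from a source. It does so in $\Ot(n^{2/3})$ time per operation, compared with $\Ot(n^{4/5})$ in~\cite{KS24}.

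\paragraph{Organization.}
Section~\ref{s:prelims} lists the standard tools. Section~\ref{s:scc} derives Theorem~\ref{t:main} from a static data structure for one piece, which is built in Section~\ref{s:net}. Section~\ref{s:ssr} treats \#SSR.

\section{Preliminaries}\label{s:prelims}

Paths in digraphs are directed and may consist of a single vertex. We write $u\reach_H v$ if $H$ has a path from $u$ to $v$. The subgraph induced by $W$ is $H[W]$, and $|H|$ is the number of vertices and edges of $H$. Loops and parallel edges do not affect the SCCs, so we assume there are none; multiplicities can be kept in counters. Throughout, $n$ is the number of vertices of the dynamic graph, and $\Ot(x)$ means $O((x+1)\polylog n)$. We set $\min\emptyset=\infty$ and $\max\emptyset=-\infty$.

\paragraph{Planar graph toolbox.}
A simple undirected planar graph with at least three vertices can be embedded~\cite{HT74} and extended to a triangulation in linear time. Let $T$ be a spanning tree of a triangulation $U$. We use the classical fact that the duals $e^*$ of the edges $e\notin T$ form a tree $T^*$ on the faces of $U$, of maximum degree at most $3$. The two components of $T^*-e^*$ consist of the faces on the two sides of the \emph{fundamental cycle} of $e$, the unique cycle in $T+e$. In a rooted tree, a \emph{root path} is the tree path between the root and some vertex.

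\begin{theorem}[$r$-divisions~\cite{Fre87,KMS13}]\label{t:rdiv}
Given an $n$-vertex planar graph and $r\in[1,n]$, one can compute in $O(n\log n)$ time a family $\rdiv$ of $O(n/r)$ subgraphs, called \emph{pieces}, such that every vertex is in some piece and every edge is in exactly one. Each piece $P$ has $O(r)$ vertices, and the set $\bnd P$ of its vertices that also belong to another piece has size $O(\sqrt r)$.
\end{theorem}

The vertices of $\bnd\rdiv=\bigcup_{P\in\rdiv}\bnd P$ are the \emph{boundary} vertices. We do not need the pieces to be connected, so the theorem may be applied to a triangulation of the graph and the added edges then discarded.

\paragraph{Range trees.}
A \emph{box} is a product of intervals, which may be unbounded.

\begin{theorem}[\cite{Ben80}; see {\cite[Chapter~5]{BCKO08}}]\label{t:range}
Let $d$ be a constant. Given $N\le n$ items, each with a point in $(\mathbb{Z}\cup\{\pm\infty\})^d$, one can build in $\Ot(N)$ time a family of non-empty arrays of items with the following property. For any box, one can find in $\Ot(1)$ time pairwise disjoint arrays of the family whose union is the set of items with a point in the box.
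\end{theorem}

\paragraph{Global rebuilding.}
The following standard trick~\cite{Ove83} lets us consider only short update sequences.

\begin{lemma}\label{l:rebuild}
Suppose that a data structure for $G$ can be initialized in time $\tau_0$ and then handles $4\ell$ updates in worst-case time $\tau_1$ each. Then any number of updates can be handled in worst-case time $O(\tau_1+\tau_0/\ell)$ each, with the same query time.
\end{lemma}
\begin{proof}
Run two instances, each with its own copy of $G$. An instance works in rounds of $4\ell$ updates. During the first $\ell$ updates it is initialized anew from its copy, with the work spread evenly, while the updates wait in a queue. During the next $\ell$ updates it performs two queued updates per arriving one, which empties the queue. During the last $2\ell$ updates it is up to date and answers the queries. Shift the rounds of the two instances by $2\ell$, so that one of them is always in this last stage.
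\end{proof}

\section{Dynamic strongly connected components}\label{s:scc}

\begin{definition}[\cite{KS24}]
The \emph{path net} $\Pi_P(A)$ of a set $A\subseteq V(P)$ consists of the vertices $v$ such that $a\reach_P v\reach_P a'$ for some $a,a'\in A$. In particular, $A\subseteq\Pi_P(A)$.
\end{definition}

A set of weighted vertices is in \emph{packed form} if it is given as a list of pointers to non-empty arrays that partition it, each array storing its length and total weight. Such a set can be listed in $O(1)$ worst-case time per vertex. Its size and weight can be found in time proportional to the number of pointers. The next theorem, proved in Section~\ref{s:net}, is all we need to know about a single piece.

\begin{restatable}{theorem}{piecethm}\label{t:piece}
Let $P$ be a planar digraph with at most $n$ vertices, a distinguished set $\bnd P\subseteq V(P)$, and vertex weights. After $\Ot(|P|)$ preprocessing, each of the following can be computed for any $A\subseteq V(P)$ in $\Ot(|A|)$ time.
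\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=3pt]
\item A \emph{certificate}: a digraph $X_P$ with $A\subseteq V(X_P)\subseteq V(P)$ such that $u\reach_P v$ for every edge $uv$ of $X_P$, and $a\reach_P a'$ implies $a\reach_{X_P}a'$ for $a,a'\in A$.
\item Given also $\rho\colon A\to\mathbb{Z}$, an \emph{oracle} that for any $v\in V(P)$ returns in $O(\log^2 n)$ time
\[
\alpha(v)=\max\{\rho(a): a\in A,\ a\reach_P v\}
\quad\text{and}\quad
\beta(v)=\min\{\rho(a): a\in A,\ v\reach_P a\}.
\]
\item The set $\Pi_P(A)\setminus\bnd P$ in packed form. The same holds for the set of vertices outside $\bnd P$ that are reachable from $A$ in $P$.
\end{enumerate}
\end{restatable}

Let $r=\lceil n^{2/3}\rceil$. By Lemma~\ref{l:rebuild}, it suffices to initialize in $\Ot(n)$ time and then handle $4r$ updates in $\Ot(r)$ time each.

\paragraph{Maintaining the pieces.}
We start by computing an $r$-division $\rdiv$ of $G$. The vertex sets of the pieces never change. Inserted edges are not put in any piece, but are kept in a separate set $I$. A deleted edge is removed from $I$ or from its piece, which we find using a search tree on the edges.

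Call an SCC of a piece $P$ \emph{private} if it avoids $\bnd P$. Private SCCs are pairwise disjoint, also across pieces. Give weight $w(v)=1$ to one vertex $v$ of each private SCC, and weight $0$ to all other vertices. Each piece stores its private SCCs as arrays, pointers to them from their vertices, their number, their maximum size, and the data structure of Theorem~\ref{t:piece} for these weights. All this takes $\Ot(r)$ time per piece, and we rebuild it for a piece that loses an edge.

Let the set $K$ of \emph{terminals} consist of the boundary vertices and the endpoints of the edges of $I$, and let $K_P=K\cap V(P)$. A non-boundary vertex lies in only one piece, so
\begin{equation}\label{eq:terminals}
\sum_{P\in\rdiv}|K_P|=O(n/\sqrt r+|I|)=O(r).
\end{equation}

\begin{lemma}\label{l:paths}
A path in $G$ with no terminal among its internal vertices is a single edge of $I$ or lies in one piece.
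\end{lemma}
\begin{proof}
If the path uses an edge of $I$, then both ends of that edge are terminals, so the edge is the whole path. Otherwise any two consecutive edges share a non-boundary vertex, and hence belong to the same piece.
\end{proof}

Everything in the next three paragraphs is recomputed after the initialization and after each update.

\paragraph{Ranking the terminals.}
Let $X$ be the union of $I$ and the certificates $X_P$ for the sets $K_P$. Every edge of $X$ stands for a path in $G$. Conversely, cut a path between two terminals of $G$ at all its terminals. By Lemma~\ref{l:paths}, each part is an edge of $I$ or can be replaced by a path in some $X_P$. So $X$ and $G$ have the same reachability relation on $K$.

Compute the SCCs of $X$, and number those that contain a terminal $1,\dots,p$ in topological order. The \emph{rank} $\rho(t)$ of a terminal $t$ is the number of its SCC. Then the SCCs of $G$ that contain a terminal are $S_1,\dots,S_p$, where $S_i\cap K=\rho^{-1}(i)$. Moreover, $s\reach_G t$ implies $\rho(s)\le\rho(t)$ for terminals $s,t$. For each piece $P$, build the oracle of Theorem~\ref{t:piece}(b) for $K_P$ and $\rho$, and call its values $\alpha_P$ and $\beta_P$.

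\begin{lemma}\label{l:member}
For a piece $P$, a vertex $v\in V(P)\setminus\bnd P$, and $i\in\{1,\dots,p\}$, the following are equivalent:
\[
\text{(i) } v\in S_i;\qquad
\text{(ii) } v\in\Pi_P(S_i\cap K_P);\qquad
\text{(iii) } \alpha_P(v)=\beta_P(v)=i.
\]
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). This is clear if $v$ is a terminal. Otherwise, follow a path from $v$ to a terminal of $S_i$ up to its first terminal $t$. Then $t\in S_i$. The part from $v$ to $t$ is not an edge of $I$, so by Lemma~\ref{l:paths} it lies in $P$, the only piece containing $v$. Thus $v$ reaches $S_i\cap K_P$ in $P$. Symmetrically, $v$ is reachable from $S_i\cap K_P$ in $P$.

(ii)$\Rightarrow$(iii). Let $s\reach_P v\reach_P t$, where $s$ and $t$ have rank $i$. Every terminal that reaches $v$ also reaches $t$, and so has rank at most $i$. Since $s$ is such a terminal, $\alpha_P(v)=i$. Symmetrically, $\beta_P(v)=i$.

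(iii)$\Rightarrow$(i). The vertex $v$ both reaches $S_i$ and is reachable from it.
\end{proof}

\paragraph{Representing the SCCs with terminals.}
By Lemma~\ref{l:member}, $S_i$ is the disjoint union of $S_i\cap\bnd\rdiv$ and the sets $\Pi_P(S_i\cap K_P)\setminus\bnd P$. The first set can be read off the ranks. For the others, split each $K_P$ by rank and apply Theorem~\ref{t:piece}(c) to each non-empty part. This gives every $S_i$ in packed form, and hence all the values $|S_i|$ and $w(S_i)$.

\paragraph{Counting the SCCs and finding the largest one.}
The remaining SCCs are already stored in the pieces.

\begin{lemma}\label{l:private}
Every SCC of $G$ without terminals is a private SCC. Every other private SCC is contained in some $S_i$.
\end{lemma}
\begin{proof}
Let $S$ be an SCC of $G$ without terminals, let $v\in S$, and let $P$ be the only piece containing $v$. Any path between $v$ and another vertex of $S$, in either direction, stays in $S$. By Lemma~\ref{l:paths} it lies in $P$. So $S$ is strongly connected in $P$. By maximality it is an SCC of $P$, and it is private.

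Now let $Y$ be any private SCC, and let $S$ be the SCC of $G$ containing it. If $S$ is none of the $S_i$, then $S$ is itself a private SCC, so $Y=S$.
\end{proof}

Each private SCC has weight $1$, so the number of SCCs of $G$ is
\[
p+w(V)-\sum_{i=1}^p w(S_i).
\]
The size of the largest SCC is the maximum of the values $|S_i|$ and the sizes of the private SCCs. Indeed, every SCC of $G$ is one of these sets, and each of these sets is contained in an SCC of $G$. Both the count and the maximum are obtained by scanning the $O(n/r)$ pieces and the $p$ ranks. By~\eqref{eq:terminals} and Theorem~\ref{t:piece}, the whole recomputation takes $\Ot(r)$ time.

\paragraph{Accessing the SCC of a given vertex.}
If $v$ is a boundary vertex, its SCC is $S_{\rho(v)}$. Otherwise, let $P$ be its piece and compute $\alpha_P(v)$ and $\beta_P(v)$ in $O(\log^2 n)$ time. If they are equal, say to $i$, then the SCC of $v$ is $S_i$ by Lemma~\ref{l:member}. If they differ, it is the private SCC containing $v$, by Lemmas~\ref{l:member} and~\ref{l:private}. In every case the size is stored, and the vertices can be listed with constant delay. All steps are deterministic, so we have proved the following.

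\mainthm*

\begin{remark}
The arrays may also store aggregates of vertex labels from any commutative semigroup with constant-time operations. A query then also returns, for example, the maximum label in the SCC of $v$.
\end{remark}

\section{The path net data structure}\label{s:net}

It remains to prove the theorem about a single piece.

\piecethm*

\subsection{Overview}

We cover $P$ by overlapping subgraphs called slabs, and split each slab recursively into clusters. Every path into or out of a cluster meets one of $O(1)$ chains. For each cluster containing it, a vertex records where it can first enter each chain and where it can last be reached from it. These labels decide reachability, which gives (a) and (b). Used as coordinates, they give (c).

\subsection{Decomposing the piece}

A \emph{chain} of a digraph $H$ is a sequence of vertices $q_1,\dots,q_k$ with $q_1\reach_H q_2\reach_H\dots\reach_H q_k$. For $C\subseteq V(H)$, let $H_C$ be the subgraph formed by $C$, the edges with an endpoint in $C$, and their other endpoints.

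\begin{definition}\label{d:hier}
A \emph{hierarchy} of $H$ is a rooted binary tree with $O(|H|)$ nodes and depth $O(\log n)$. Its nodes, the \emph{clusters}, are subsets of $V(H)$. The root is $V(H)$, and every non-leaf cluster is the disjoint union of its two children. Each cluster $C$ has a set $\chains(C)$ of at most $30$ chains of $H$. Their vertices belong to $H_C$ and are called the \emph{guards} of $C$. We require:
\begin{enumerate}[label=(H\arabic*),itemsep=1pt,topsep=3pt,leftmargin=*]
\item If an edge of $H$ has exactly one endpoint in $C$, or joins the two children of $C$, then one of its endpoints is a guard of $C$.
\item If $C$ is a leaf, then all its vertices are guards of $C$.
\end{enumerate}
\end{definition}

The clusters at any one depth are disjoint, so $\sum_C|H_C|=\Ot(|H|)$. The next lemma is a variant of Thorup's decomposition~\cite{Tho04}, and it is the only place in this section where planarity is used.

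\begin{lemma}\label{l:decomp}
In $\Ot(|P|)$ time one can compute a family of induced subgraphs of $P$, called \emph{slabs}, a hierarchy of each slab, and a \emph{home} slab for each vertex. Every vertex lies in at most three slabs, and every path of $P$ that starts or ends at $v$ lies in the home of $v$.
\end{lemma}
\begin{proof}
We treat each weakly connected component separately, so assume that $P$ is weakly connected.

\smallskip\noindent\emph{Slabs.}
Let $W_0$ be the set of vertices reachable from an arbitrary vertex $v_0$. For $j\ge1$, let $W_j$ be the set of vertices that can reach $W_{j-1}$ if $j$ is odd, and the set of vertices reachable from $W_{j-1}$ if $j$ is even. Put $W_j=\emptyset$ for $j<0$, and call $L_j=W_j\setminus W_{j-1}$ the $j$-th \emph{layer}. For $j\ge0$, one of the sets $W_j,W_{j+1}$ has no outgoing edges and the other has no incoming edges. This has two consequences. First, the sets $W_j$ grow until they contain every vertex. Second, every vertex that reaches $L_j$ or is reachable from it lies in $W_{j+1}$, so the layers of two vertices on a common path differ by at most one. For each non-empty $L_j$ we can therefore take the slab $P[L_{j-1}\cup L_j\cup L_{j+1}]$ as the home of the vertices of $L_j$.

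For $j\ge 1$, the layer $L_j$ is found by a forward or backward search from $L_{j-1}$ that skips visited vertices, so all the layers take linear time. The searches yield an undirected spanning tree of $P$ rooted at $v_0$, in which each non-empty $W_j$ induces a subtree. On any root path, the vertices of $L_j$ form a path of $P[L_j]$. It is directed away from the root if $j$ is even and towards the root if $j$ is odd.

\smallskip\noindent\emph{Clusters.}
Fix a slab $H=P[L_{j-1}\cup L_j\cup L_{j+1}]$. If it has fewer than three vertices, a single cluster with one-vertex chains will do. Otherwise, ignore the edge directions. If $W_{j-2}\ne\emptyset$, add to $H$ a new root, adjacent to the vertices whose tree parent is in $W_{j-2}$. The resulting graph is planar, since it is a subgraph of $P$ with $W_{j-2}$ contracted. It inherits a rooted spanning tree $T$, and the vertices of $H$ on any root path of $T$ form at most three chains of $H$, one per layer. Extend the graph to a triangulation $U$, and let $T^*$ be the dual tree from Section~\ref{s:prelims}.

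Assign to each $v\in V(H)$ an incident face $f(v)$ of $U$. A subtree $F$ of $T^*$ defines the cluster $\{v:f(v)\in F\}$. Call an edge of $T^*$ \emph{external} to $F$ if it has exactly one endpoint in $F$. Starting with $F=T^*$, we recursively split each subtree with at least two nodes by deleting one of its edges, chosen as follows.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item If $F$ has at most three external edges, choose an edge that leaves at most $3/4$ of the nodes on each side. Since the degrees are at most $3$, the edge from a centroid to its largest branch does this. Each part has at most four external edges.
\item If $F$ has four external edges, choose an edge that leaves two of them on each side. The smallest subtree of $T^*$ containing these four edges has four leaves, and hence exactly two nodes of degree $3$; any edge between these nodes does this. Each part has three external edges.
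\end{itemize}
No subtree has more than four external edges, and the first case occurs at least at every other step. So the depth is $O(\log n)$. A split takes time linear in the size of $F$.

\smallskip\noindent\emph{Guards.}
Let $C$ be the cluster of $F$. Let $D$ be the set of edges $e$ of $U$ such that $e^*$ is external to $F$ or is the edge that splits $F$, so $|D|\le5$. The \emph{anchors} of $C$ are the endpoints of the edges of $D$ and, if $F$ is a single face, the three corners of that face. There are at most $10$ anchors. For each anchor, the vertices of $H_C$ on its root path form at most three chains, and we put these in $\chains(C)$. They are found in $\Ot(|H_C|)$ time: test each vertex of $H_C$ for being an ancestor of the anchor using preorder and postorder numbers, then sort by depth.

A leaf cluster consists of corners of its face, so (H2) holds. Let $uv$ be an edge as in (H1). The path between $f(u)$ and $f(v)$ in $T^*$ uses $e^*$ for some $e\in D$. Hence $f(u)$ and $f(v)$ lie on opposite sides of the fundamental cycle of $e$. As $u$ and $v$ are adjacent in $U$, they cannot lie strictly on opposite sides, so one of them is on the cycle. That vertex belongs to $H_C$ and to the root path of an endpoint of $e$, so it is a guard.

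Each slab $H$ takes $\Ot(|H|)$ time, and the slabs have total size at most $3|P|$.
\end{proof}

\subsection{Preprocessing}

Apply Lemma~\ref{l:decomp}. We regard chains of different clusters as different objects. For a cluster $C$ of a slab $H$, a chain $Q=q_1,\dots,q_k$ in $\chains(C)$, and $v\in C$, define the \emph{labels}
\[
\first_Q(v)=\min\{j: v\reach_{H_C}q_j\},\qquad
\last_Q(v)=\max\{j: q_j\reach_{H_C}v\}.
\]
To compute $\first_Q$, search backwards in $H_C$ from $q_1,q_2,\dots,q_k$ in turn, skipping the vertices visited before. This takes $O(|H_C|)$ time, and $\last_Q$ is symmetric.

Next, map each $v\in C$ to the point $(\first_Q(v),\last_Q(v))_{Q\in\chains(C)}$, which has at most $60$ coordinates. Build the range tree of Theorem~\ref{t:range} on those vertices of $C\setminus\bnd P$ whose home is $H$, and store the length and total weight of each of its arrays. Over all clusters, the preprocessing takes $\Ot(|P|)$ time.

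Let $\chains_v$ be the set of chains of all clusters that contain $v$, in all slabs. Then $|\chains_v|=O(\log n)$.

\begin{lemma}\label{l:labels}
We have $u\reach_P v$ if and only if $\first_Q(u)\le\last_Q(v)$ for some $Q\in\chains_u\cap\chains_v$.
\end{lemma}
\begin{proof}
If the inequality holds, then $u$ reaches $v$ through $Q$. Conversely, a path $R$ from $u$ to $v$ lies in some slab $H$. Let $C$ be the deepest cluster of $H$ that contains all vertices of $R$, so $R\subseteq H_C$. Either $C$ is a leaf, or some edge of $R$ joins its two children. By (H2) or (H1), $R$ contains a vertex $q_j$ of some $Q\in\chains(C)$. Thus $\first_Q(u)\le j\le\last_Q(v)$.
\end{proof}

\subsection{Answering queries}

\paragraph{(a) The certificate.}
Start with the vertex set $A$. For each $a\in A$ and each chain $Q=q_1,\dots,q_k$ in $\chains_a$, add an edge from $a$ to $q_{\first_Q(a)}$ and an edge from $q_{\last_Q(a)}$ to $a$, omitting an edge whose label is infinite. Then, for each chain involved, sort the positions used on it, and add an edge from the vertex at each used position to the vertex at the next one. This takes $\Ot(|A|)$ time. Every edge stands for a path of $P$, and Lemma~\ref{l:labels} shows that reachability within $A$ is preserved.

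\paragraph{(b) The oracle.}
By Lemma~\ref{l:labels},
\[
\alpha(v)=\max_{Q\in\chains_v}\ \max\{\rho(a): a\in A,\ Q\in\chains_a,\ \first_Q(a)\le\last_Q(v)\}.
\]
Sort the $O(|A|\log n)$ triples $(Q,\first_Q(a),\rho(a))$, for $a\in A$ and $Q\in\chains_a$, lexicographically. Within the block of each chain, store the prefix maxima of the third coordinate. Each inner maximum above is then found by one binary search, so $\alpha(v)$ takes $O(\log^2 n)$ time. The value $\beta(v)$ is symmetric.

\paragraph{(c) The path net.}
Build the oracle for $A$ with $\rho\equiv0$. It tells in $O(\log^2 n)$ time whether a given vertex is reachable from $A$, and whether it reaches $A$.

A vertex whose home avoids $A$ is not reachable from $A$, so only slabs that meet $A$ matter. In each such slab $H$, mark the clusters that meet $A$ by walking up from the leaves containing vertices of $A$. Call a cluster \emph{final} if it is a marked leaf or an unmarked child of a marked cluster. The final clusters of $H$ partition $V(H)$, and there are $O(|A|\log n)$ of them over all slabs.

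Fix a final cluster $C$ of $H$. For each chain $Q=q_1,\dots,q_k$ in $\chains(C)$, let
\[
x_Q=\min\{j: q_j\text{ is reachable from $A$ in $P$}\},\qquad
y_Q=\max\{j: q_j\text{ reaches $A$ in $P$}\}.
\]
The vertices of $Q$ reachable from $A$ form a suffix of $Q$, and those that reach $A$ form a prefix. So $x_Q$ and $y_Q$ are found by binary search with the oracle, in $\Ot(1)$ time.

\begin{lemma}\label{l:box}
Let $v\in C$ have home $H$. Then, in $P$,
\begin{enumerate}[label=(\arabic*),itemsep=1pt,topsep=3pt]
\item $v$ is reachable from $A$ if and only if $\last_Q(v)\ge x_Q$ for some $Q\in\chains(C)$;
\item $v$ reaches $A$ if and only if $\first_Q(v)\le y_Q$ for some $Q\in\chains(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1); the proof of (2) is symmetric. If $\last_Q(v)\ge x_Q$, then $A$ reaches $q_{x_Q}$, which reaches $q_{\last_Q(v)}$, which reaches $v$.

Conversely, let $R$ be a path from $A$ to $v$. It lies in $H$, the home of $v$. We claim that some suffix of $R$ starts at a guard of $C$ and lies in $H_C$. If $C$ is a leaf, then by (H2) the vertex $v$ alone is such a suffix. Otherwise $C$ is unmarked, so $R$ starts outside $C$. The last edge of $R$ that enters $C$ lies in $H_C$, as do all later edges, and by (H1) one of its endpoints is a guard. This proves the claim. If this guard is the vertex $q_j$ of $Q\in\chains(C)$, then $x_Q\le j\le\last_Q(v)$.
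\end{proof}

The conditions of Lemma~\ref{l:box} compare each coordinate of the point of $v$ with one threshold. These thresholds cut the space into $O(1)$ disjoint boxes, and each condition is constant on each box. We query the range tree of $C$ with the boxes on which both conditions hold. To get the vertices reachable from $A$ instead, we use the boxes on which (1) holds.

This takes $\Ot(1)$ time per final cluster, and $\Ot(|A|)$ time in total. A vertex outside $\bnd P$ is stored only in the range trees of its home, and there it belongs to at most one final cluster. So the returned arrays partition the required set, which completes the proof of Theorem~\ref{t:piece}.

\section{Fully dynamic \#SSR in planar digraphs}\label{s:ssr}

\begin{corollary}
The data structure of Theorem~\ref{t:main} can count the vertices reachable from a query vertex $s$ in $\Ot(n^{2/3})$ worst-case time.
\end{corollary}
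\begin{proof}
Temporarily add $s$ to the terminals; this preserves~\eqref{eq:terminals} and Lemma~\ref{l:paths}. Build the graph $X$ as in Section~\ref{s:scc}, and search it to find the set $A$ of terminals reachable from $s$. This accounts for the boundary vertices. A vertex $v\in V(P)\setminus\bnd P$ is reachable from $s$ if and only if it is reachable from $A\cap V(P)$ in $P$. To see the forward direction, apply Lemma~\ref{l:paths} to the part of a path from $s$ to $v$ that starts at its last terminal. Theorem~\ref{t:piece}(c) counts these vertices, in $\Ot(r)$ time over all pieces by~\eqref{eq:terminals}.
\end{proof}

\end{document}
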